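# A well-conditioned Lobatto–Nyström method with near-geometric convergence on curvilinear polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermo and Laurita proved that a modified Nyström method with global Lobatto rules is stable for the double layer equation on a domain with a corner. Their uniform error bound is of order less than $4/3$. The best rate proved for other Nyström methods on curvilinear polygons is $\exp(-c\sqrt N)$, where $N$ is the number of unknowns. We give a Nyström method with one Lobatto grid per side, a double exponential change of variable and product weights. For $C^2$ sides and arbitrary angles it is stable and quasi-optimal in the maximum norm, and its condition numbers are bounded. For analytic sides, and analytic data that may have algebraic and logarithmic corner singularities, the error is $O(\exp(-cN/\log N))$ up to the boundary. This rate is optimal for the class of data considered.

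## 1. Introduction

### The equation

Let $D\subset\mathbb C$ be a bounded Jordan domain. Its positively oriented boundary $\Gamma$ consists of sides $\Gamma_j=\sigma_j([0,1])$, $1\le j\le n$. Each $\sigma_j$ is injective and $C^2$, with $\sigma_j'\ne0$. The interior angle $\phi(P)$ lies in $(0,2\pi)$ at every $P\in\Gamma$. Vertices of angle $\pi$ are allowed, so we may assume $n\ge3$.

Write $\|\cdot\|$ for the norm of the real space $C(\Gamma)$ and of operators on it. Put

$$k_j(z,t)=\frac1\pi\operatorname{Im}\frac{\sigma_j'(t)}{\sigma_j(t)-z},\qquad \mathcal D f(z)=\sum_j\int_0^1k_j(z,t)f(\sigma_j(t))\,dt\quad(z\in D),$$

$$Kf(P)=\Big(1-\frac{\phi(P)}\pi\Big)f(P)+\sum_j\int_0^1k_j(P,t)f(\sigma_j(t))\,dt\quad(P\in\Gamma).$$

We use the following classical facts [11, §6.5], [22]. The operator $K$ is bounded on $C(\Gamma)$, $K1=1$, and $I+K$ is invertible. The harmonic function $\mathcal Df$ extends continuously to $\overline D$ with boundary values $(I+K)f$. Thus $u=\mathcal D\psi$ solves the Dirichlet problem with data $g$ when

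$$\psi+K\psi=g. \tag{1}$$

Up to the factor $-\pi$, this is the equation of [6].

### Previous results

Fermo and Laurita [6, Theorems 3.4 and 3.5] prove stability and bounded condition numbers for a Lobatto–Nyström method modified near the corner. Their uniform error bound is

$$C N^{-\min\{2(1-\epsilon)\beta_0,\ 1+\epsilon\}},\qquad \beta_0=\frac{\pi}{\pi+|\pi-\phi|},$$

plus the quadrature error for the compact part of $K$. The exponent is less than $4/3$ for every choice of the parameter $\epsilon$. Later work on this approach includes [2, 13].

Graded meshes give any prescribed algebraic order [8, 10]. Elschner [5] proved stability of $hp$ methods for Mellin equations, including Nyström methods, with convergence that is root-exponential in $N$. A sinc quadrature method is analysed in [12]. Stability is a real issue: Didenko and Vu [4] find numerically that an unmodified Nyström method is unstable at certain angles. Rational ("lightning") approximation also converges root-exponentially [7, 24].

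Faster rates are known in three other settings.

* On straight polygons one can use the explicit corner expansions [17, 23].
* Double exponential sinc methods attain $\exp(-cN/\log N)$ for equations with compact operators [15]. At a corner, $K$ is not compact.
* Nakatsukasa and Trefethen [14] prove that reciprocal-logarithmic approximations with error $\exp(-cN/\log N)$ exist for functions assumed to continue analytically to regions $|\arg z|\le|z|^{-a}$ around each singularity. They obtain geometric convergence under a global continuation hypothesis. These are approximation theorems. The associated solver uses least squares in a redundant basis and is stabilized numerically.

### What is new

To my knowledge, this paper gives the first discretization of (1) on general piecewise analytic curves that is proved to be uniformly well conditioned and faster than root-exponential. The required analytic continuation of $\psi$ is proved from hypotheses on $\Gamma$ and $g$. The grid does not depend on the angles or on the singular exponents. We also give a fully discrete version and a matching lower bound.

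Both the nodes and the weights differ from those of [6]. Section 8 shows why the weights have to change.

## 2. The method and the theorems

For $m\ge3$ set

$$T=\frac m{\log m},\qquad L=\operatorname{arsinh}T,\qquad \varsigma(\tau)=\frac1{1+e^{-\tau}},\qquad \nu(x)=\varsigma(\sinh x).$$

The map $\nu$ is a double exponential map of Takahasi–Mori type [21]. Let $s_m=\nu(-L)\le e^{-T}$. Each side consists of a *core* $\sigma_j([s_m,1-s_m])$ and two *end pieces*. We parametrize the core by

$$\gamma_j(y)=\sigma_j(\nu(Ly)),\qquad -1\le y\le1 .$$

Let $y_0,\dots,y_m$ be the Legendre–Gauss–Lobatto points of $[-1,1]$. The *nodes* are the vertices and the points $\gamma_j(y_k)$. There are $N=n(m+2)$ of them. The construction is invariant under reversing the direction of a side.

Let $X_m\subset C(\Gamma)$ consist of the functions that are polynomials of degree at most $m$ in $y$ on each core, and affine in the parameter of $\sigma_j$ on each end piece. Let $\Pi:C(\Gamma)\to X_m$ be interpolation at the nodes, with cardinal functions $b_Q$. The method is

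$$\psi_m+K\Pi\psi_m=g,\qquad u_m=\mathcal D\Pi\psi_m. \tag{2}$$

This is a Nyström method with product weights. The nodal values of $\psi_m$ solve the linear system with matrix

$$A_m=\big(\delta_{PQ}+Kb_Q(P)\big)_{P,Q\text{ nodes}},$$

and (2) then defines $\psi_m$ everywhere.

Throughout, $C$ and $c$ denote positive constants independent of $m$.

**Theorem 1 (stability).** There is $m_0$ such that, for $m\ge m_0$,

$$\|K\Pi\|+\|(I+K\Pi)^{-1}\|+\operatorname{cond}_\infty(A_m)\le C .$$

For every $g\in C(\Gamma)$ we have $\psi_m\to\psi$ uniformly, and

$$\|\psi-\psi_m\|\le C\operatorname{dist}(\psi,X_m),\qquad \sup_{D}|u-u_m|\le C\log m\,\operatorname{dist}(\psi,X_m).$$

We use two classes of data. For $r\ge1$, let $\mathcal H^r$ consist of those $f\in C(\Gamma)$ that are $C^r$ on the open sides and satisfy, for some $\beta>0$,

$$|(f\circ\sigma_j)^{(k)}(s)|\le C\,(s(1-s))^{\beta-k},\qquad 1\le k\le r .$$

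For $0<\kappa\le1$ and $\beta>0$, let $\|f\|_{\kappa,\beta}$ be the least $B$ with the following properties. Each $F_j=f\circ\sigma_j\circ\varsigma$ extends holomorphically to

$$\Omega_\kappa=\{\tau:\ |\operatorname{Im}\tau|<\kappa(1+|\operatorname{Re}\tau|)\},$$

with $|F_j|\le B$ there, and $|F_j(\pm\tau)-F_j(\pm\infty)|\le Be^{-\beta\tau}$ for $\tau\ge0$. Let $\mathcal A$ be the set of $f\in C(\Gamma)$ for which one of these norms is finite.

The class $\mathcal A$ contains every continuous function that is analytic on each closed side. It also allows terms $s^\alpha(\log s)^kh(s)$ at the ends of the sides, with $\alpha>0$ and $h$ analytic.

**Theorem 2 (rates).**

(a) If $\psi\in\mathcal H^r$, then $\|\psi-\psi_m\|=O\big((\log N/N)^r\big)$. The hypothesis holds whenever $g\in\mathcal H^r$ and all $\sigma_j$ are $C^{r+2}$.

(b) If all $\sigma_j$ are analytic on $[0,1]$, then for $m\ge m_0$

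$$\|\psi-\psi_m\|+\sup_D|u-u_m|\le C\,\|g\|_{\kappa,\beta}\exp\Big(-\frac{cN}{\log N}\Big),$$

where $C$ and $c$ depend only on the $\sigma_j$, $\kappa$ and $\beta$.

The error analysis in [6] uses $\psi\in\mathcal H^2$. Under that hypothesis, part (a) already gives $O(N^{-2}\log^2N)$.

Let $\widetilde A_m$ be obtained from $A_m$ by evaluating each integral over a core or an end piece with the $(m^2+1)$-point Clenshaw–Curtis rule. On cores the rule is applied in the variable $y$.

**Theorem 3 (fully discrete method).** If all $\sigma_j$ are analytic on $[0,1]$, then $\|\widetilde A_m-A_m\|_\infty\le Ce^{-cm}$. Hence $\operatorname{cond}_\infty(\widetilde A_m)\le C$ for large $m$. The function $\widetilde\psi_m\in X_m$ whose nodal values solve the system with matrix $\widetilde A_m$, and its potential $\mathcal D\widetilde\psi_m$, satisfy the estimate of Theorem 2(b). Assembly and solution take $O(N^3\log N)$ arithmetic operations and function evaluations.

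For accuracy $e^{-d}$ the method therefore needs $O(d\log d)$ unknowns and $O(d^3\log^4d)$ operations. A root-exponential method needs of order $d^2$ unknowns.

**Theorem 4 (optimality).** Fix $\kappa,\beta$, and let $N\ge3$.

(a) Every deterministic algorithm that approximates $\psi$ from $N$ linear functionals of $g$, even adaptively chosen, has uniform error at least $ce^{-CN/\log N}$ for some $g$ with $\|g\|_{\kappa,\beta}\le1$.

(b) For every $N$-dimensional subspace $X\subset C(\Gamma)$ there is such a $g$ with $\operatorname{dist}(\psi,X)\ge ce^{-CN/\log N}$.

Optimality is asserted for the class $\mathcal A$, not for the smaller class of data analytic on the closed sides. We do not estimate $m_0$ or $c$ explicitly.

## 3. Preliminaries

### Standard approximation facts

Let $\lambda_k$ be the Lobatto weights and $\ell_k$ the Lagrange polynomials, and write $y_k=\cos\vartheta_k$. The rule is exact in degree $2m-1$. The $\vartheta_k$ are $c/m$-separated, and

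$$0<\lambda_0=\lambda_m\le Cm^{-2},\qquad 0<\lambda_k\le Cm^{-1}\sin\vartheta_k\quad(0<k<m);$$

see [6, Lemma 4.1]. The Lebesgue constant satisfies $\max_y\sum_k|\ell_k(y)|\le C\log m$ [20]. In particular, $\|\Pi\|\le C\log m$.

Let $E_m(f)$ be the error of best uniform approximation on $[-1,1]$ by polynomials of degree at most $m$. We use these theorems of Jackson and Bernstein [3].

* $E_m(f)$ is at most $C$ times the modulus of continuity of $f$ at $1/m$. Also $E_m(f)\le C_rm^{-r}\|f^{(r)}\|_\infty$ for $m>r$.
* For $p=1,\infty$, a $2\pi$-periodic function $h$ is within $C_rm^{-r}\|h^{(r)}\|_p$ in $L^p$ of a trigonometric polynomial of degree at most $m$. If $h$ is even or odd, the polynomial can be taken with the same parity.
* If $f$ is holomorphic and $|f|\le B$ within distance $\eta$ of $[-1,1]$, then

$$E_m(f)\le 2B\eta^{-1}(1+\eta)^{-m}. \tag{3}$$

### The wedge splitting

At a vertex $P$ of angle $\phi$, let $\sigma_+$ parametrize the outgoing side and $\sigma_-$ the reversed incoming side. Thus $\sigma_\pm(0)=P$. Put

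$$a_\pm=\sigma_\pm'(0),\qquad \rho_\pm=|a_\pm/a_\mp|,\qquad \chi=1-\phi/\pi,\qquad f_\pm=f\circ\sigma_\pm .$$

Then $a_\pm/a_\mp=\rho_\pm e^{\mp i\phi}$. Since there are no cusps, both $|\sigma_\mp(t)-\sigma_\pm(s)|$ and $|a_\mp t-a_\pm s|$ are at least $c(s+t)$. The kernel of the tangent wedge is

$$k^0_\pm(s,t)=\mp\frac1\pi\operatorname{Im}\frac{a_\mp}{a_\mp t-a_\pm s}=\frac{\rho_\pm s\sin\phi}{\pi\,|t-\rho_\pm se^{i\phi}|^2}.$$

It has constant sign, and $\int_0^\infty k^0_\pm(s,t)\,dt=\chi$ for $s>0$.

Fix a smooth function $0\le\zeta\le1$ that equals $1$ near $0$ and is supported in $[0,1/2)$. At every vertex define

$$Wf(\sigma_\pm(s))=\zeta(s)\int_0^1k^0_\pm(s,t)\zeta(t)f_\mp(t)\,dt\quad(0<s\le\tfrac12),\qquad Wf(P)=\chi f(P).$$

The substitution $t=sv$ and dominated convergence show that $Wf$ is continuous. Moreover,

$$\|W\|\le\max_P|\chi|<1 .$$

Put $S=K-W$. On the open sides, $Sf(\sigma_i(s))=\sum_j\int_0^1M_{ij}(s,t)f(\sigma_j(t))\,dt$ for certain kernels $M_{ij}$.

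**Lemma 5.** We have $|M_{ij}|\le C$ and $|\nabla M_{ij}(s,t)|\le C/|t-t^*|$, where $t^*=s$ if $i=j$, and $t^*\in\{0,1\}$ is fixed otherwise. Consequently

$$|Sf(\sigma_i(s))-Sf(\sigma_i(s'))|\le C\|f\|\,|s-s'|^{1/2}, \tag{4}$$

and $S$ is compact.

*Proof.* For $i=j$ write $\sigma_j(t)-\sigma_j(s)=(t-s)q(s,t)$. The function $q$ is $C^1$ and has no zeros, and

$$M_{jj}=\frac1\pi\operatorname{Im}\frac{\partial_tq}{q}=\frac1\pi\operatorname{Im}\frac{\sigma_j'(t)/q-1}{t-s}. \tag{5}$$

The last numerator is $C^1$ and vanishes on the diagonal. This gives both bounds.

For adjacent sides write

$$\frac{\sigma_\mp'(t)}{\sigma_\mp(t)-\sigma_\pm(s)}-\frac{a_\mp}{a_\mp t-a_\pm s}=\frac UV,$$

where $V$ is the product of the two denominators. Taylor's formula gives

$$|U|\le C(s+t)^2,\qquad |V|\ge c(s+t)^2,\qquad |\nabla U|+|\nabla V|\le C(s+t).$$

So $U/V$ is bounded and its gradient is $O(1/(s+t))$. The remaining term $(1-\zeta(s)\zeta(t))k^0_\pm$ is smooth. For disjoint sides the kernel is $C^1$.

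To prove (4), put $h=|s-s'|^{1/2}$. Use boundedness of the kernel where $|t-t^*|\le2h$, and the gradient bound elsewhere. Each part contributes $O(h)\|f\|$. Compactness follows from the Arzelà–Ascoli theorem. ∎

## 4. Proof of Theorem 1

In the logarithmic variable $\tau=\sinh(Ly)$ the wedge kernel varies on a scale of order one. The stretching factor $d\tau/dy$ reaches order $m$, so equally spaced points in $y$ would leave gaps that do not tend to zero. But the stretching is largest near $y=\pm1$, where the Lobatto points cluster. The gaps in $\tau$ are in fact $O((\log m)^{-1/2})$, and the proof rests on this.

Put $p(\vartheta)=\sinh(L\cos\vartheta)$ and $\mu=T\sqrt L$. Since $c\log m\le L\le C\log m$, we have $\mu/m\le C(\log m)^{-1/2}$. We claim that

$$|p^{(a)}|\le C_a\mu^a\quad(a\ge1),\qquad |p'''|\le C\mu^2. \tag{6}$$

Let $v=L(1-|\cos\vartheta|)$. Then $\sin^2\vartheta\le2v/L$ and $\cosh(L\cos\vartheta)\le3Te^{-v}$. Hence

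$$|p'|\le3T\sqrt{2Lv}\,e^{-v}\le C\mu .$$

For $a\ge2$ the crude bound $|p^{(a)}|\le C_aL^aT$ suffices, because $1\le L\le T$ and $L^2\le CT$. This proves (6).

With $s=\varsigma(\tau)$ and $t=\varsigma(\xi)$, the kernel of $W$ with respect to $d\xi$ is

$$\omega(\tau,\xi)=\zeta(s)\zeta(t)k^0_\pm(s,t)\,t(1-t).$$

The function $k_\pm^0$ equals $s$ times a function that is homogeneous of degree $-2$ and smooth on the closed quadrant minus the origin. This form is preserved by $s\partial_s$ and $t\partial_t$. Hence

$$|\partial_\tau^a\partial_\xi^b\omega|\le C_{ab}\,\frac{s\,t(1-t)}{(s+t)^2}.$$

Since $dt=t(1-t)\,d\xi$, it follows that

$$\sup_{\tau,\xi}|\omega|\le C,\qquad \sup_\tau\int_{\mathbb R}|\partial_\tau^a\partial_\xi^b\omega|\,d\xi\le C_{ab}. \tag{7}$$

Define $Rf$ to be $f$ on the cores and $\Pi f$ on the end pieces. Then $\|R\|=1$, and $Rf\to f$ for every $f\in C(\Gamma)$.

**Lemma 6.** $\|(\Pi-R)K\|\le C(\log m)^{-2}$.

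*Proof.* For any $h\in C(\Gamma)$,

$$\|(\Pi-R)h\|\le C\log m\,\max_jE_m(h\circ\gamma_j).$$

Let $\|f\|\le1$. By (7), applied at both ends of $\Gamma_j$, the derivatives of $F=(Wf)\circ\sigma_j\circ\varsigma$ up to order six are bounded by $C$. By (6) and the chain rule, $|(F\circ p)^{(6)}|\le C\mu^6$. The function $F\circ p$ is even and periodic, so Jackson's theorem gives

$$E_m(Wf\circ\gamma_j)\le C(\mu/m)^6\le C(\log m)^{-3}.$$

Since $\nu'$ is bounded, (4) gives $E_m(Sf\circ\gamma_j)\le C(L/m)^{1/2}$. ∎

**Lemma 7.** For $F\in L^1(-1,1)$,

$$\Sigma(F):=\sum_k\Big|\int_{-1}^1F\ell_k\,dy\Big|\le C\|F\|_1+C\log m\inf_{\deg q<m}\|F-q\|_1 .$$

*Proof.* The Lebesgue constant gives $\Sigma(F-q)\le C\log m\,\|F-q\|_1$. Exactness of the Lobatto rule gives $\Sigma(q)=\sum_k\lambda_k|q(y_k)|$. It remains to prove the Marcinkiewicz inequality $\Sigma(q)\le C\|q\|_1$.

The function $h(\vartheta)=q(\cos\vartheta)\sin\vartheta$ is a trigonometric polynomial of degree at most $m$, with $\int_0^\pi|h|=\|q\|_1$. Average over disjoint intervals of length $c/m$ at the $\vartheta_k$, and use Bernstein's $L^1$ inequality. This gives

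$$\sum_{0<k<m}\lambda_k|q(y_k)|\le\frac Cm\sum_k|h(\vartheta_k)|\le C\|h\|_1+\frac Cm\|h'\|_1\le C\|q\|_1 .$$

For the two end terms use $|q(\pm1)|\le\|h'\|_\infty\le Cm^2\|h\|_1$. ∎

**Lemma 8.** $\|K\Pi\|\le C$.

*Proof.* By continuity it suffices to bound $K\Pi f$ at a point that is not a vertex. The end pieces contribute at most $C\|f\|$. On a core we must bound $\Sigma(F)$, where $F$ is the kernel with respect to $dy$.

For the wedge part, $F(y)=\omega(\tau,\sinh Ly)\,L\cosh Ly$, and $\|F\|_1\le C$. The odd periodic function

$$h(\vartheta)=F(\cos\vartheta)\sin\vartheta=-\omega(\tau,p(\vartheta))\,p'(\vartheta)$$

satisfies

$$-h''=\omega_{\xi\xi}\,p'^3+3\omega_\xi\,p'p''+\omega\,p'''.$$

In the first two terms substitute $\xi=p(\vartheta)$, which is monotone on $[0,\pi]$. Then (6) and (7) give $\|h''\|_1\le C\mu^2$. Every odd trigonometric polynomial of degree at most $m$ has the form $q(\cos\vartheta)\sin\vartheta$ with $\deg q<m$. Jackson's theorem therefore gives

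$$\inf_{\deg q<m}\|F-q\|_1\le C\mu^2/m^2\le C/\log m .$$

So $\Sigma(F)\le C$ by Lemma 7.

For the part $S$, use Lemma 5 and a smooth cutoff at distance $1/\log m$ from $t^*$. This splits $M_{ij}(s,\cdot)=M'+M''$ with

$$\|M'\|_1\le C/\log m,\qquad |M''|\le C,\qquad |\partial_tM''|\le C\log m .$$

The part $M'$ contributes at most $\|M'\|_1\|\Pi f\|\le C\|f\|$. For $F(y)=M''(\nu(Ly))L\nu'(Ly)$ we have $\|F\|_1\le C$. We also have $|F'|\le C\log^3m$, because $\nu'$ and $\nu''$ are bounded. Thus $E_{m-1}(F)\le Cm^{-1}\log^3m$, and Lemma 7 applies again. ∎

**Inverting $I+KR$.** The operators $B_m=(I+RW)^{-1}$ have norm at most $(1-\|W\|)^{-1}$. They converge strongly to $B=(I+W)^{-1}$, since $B_m-B=B_m(I-R)WB$. Because $S$ is compact,

$$B_m(I+RK)=I+B_mRS\longrightarrow I+BS=B(I+K)$$

in norm, and the limit is invertible. So $(I+RK)^{-1}$ is uniformly bounded for large $m$. The same is true of

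$$(I+KR)^{-1}=I-K(I+RK)^{-1}R .$$

**Inverting $I+K\Pi$.** We use an identity from the theory of collectively compact operators [1]:

$$\big[I-(I+KR)^{-1}K\Pi\big](I+K\Pi)=I+(I+KR)^{-1}K(R-\Pi)K\Pi .$$

By Lemma 6 and $\|\Pi\|\le C\log m$, the last term has norm $O(1/\log m)$. By Lemma 8 the bracket is uniformly bounded. Hence $I+K\Pi$ has a uniformly bounded left inverse for large $m$. Since $K\Pi$ has finite rank, this left inverse is an inverse.

**Condition numbers.** Given a nodal vector $v$, take a piecewise affine $f$ with these nodal values and $\|f\|=\|v\|_\infty$. Then $A_m^{\pm1}v$ is the nodal vector of $(I+K\Pi)^{\pm1}f$. So $\|A_m^{\pm1}\|_\infty\le C$.

**Error bounds.** For every $f\in X_m$,

$$(I+K\Pi)(\psi-\psi_m)=(K\Pi-K)(\psi-f).$$

This gives $\|\psi-\psi_m\|\le C\operatorname{dist}(\psi,X_m)$, and hence

$$\|\psi-\Pi\psi_m\|\le C\log m\,\operatorname{dist}(\psi,X_m). \tag{8}$$

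By the maximum principle, $\sup_D|u-u_m|\le\|I+K\|\,\|\psi-\Pi\psi_m\|$.

Finally, take best polynomial approximations on the cores and exact values at the vertices. This gives

$$\operatorname{dist}(\psi,X_m)\le\|\psi-R\psi\|+\max_jE_m(\psi\circ\gamma_j). \tag{9}$$

The maps $\gamma_j$ have Lipschitz constant $O(L)=o(m)$. So the right side tends to zero for every continuous $\psi$. Theorem 1 is proved. ∎

## 5. Regularity of the density

Call $f$ *Hölder at the vertices* if, for some $\beta>0$, we have $|f_\pm(s)-f(P)|\le Cs^\beta$ at each vertex $P$.

**Lemma 9.** If $g$ is Hölder at the vertices, so is $\psi$, possibly with a smaller exponent. If $g\in\mathcal H^r$ and all $\sigma_j$ are $C^{r+2}$, then $\psi\in\mathcal H^r$.

*Proof.* Fix a vertex $P$. Since $K1=1$, we may subtract constants and assume $\psi(P)=0$. The function $f=\psi+W\psi=g-S\psi$ then vanishes at $P$. By (4), $|f_\pm(s)|\le C_1s^\beta$ for small $\beta>0$.

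As $\beta\to0$, the integrals $\int_0^\infty|k^0_\pm(1,v)|v^\beta dv$ tend to $|\chi|<1$. So we can fix a small $\beta\in(0,1)$ and a number $\theta<1$ such that, for all $\varepsilon>0$,

$$\int_0^\infty|k^0_\pm(s,t)|(t^\beta+\varepsilon)\,dt\le\theta(s^\beta+\varepsilon).$$

The finite number $Y_\varepsilon=\max_\pm\sup_{s\le1/2}|\psi_\pm(s)|/(s^\beta+\varepsilon)$ therefore satisfies $Y_\varepsilon\le C_1+\theta Y_\varepsilon$. Letting $\varepsilon\to0$ gives $|\psi_\pm(s)|\le Cs^\beta$.

For the second claim, differentiate $\psi=g-K\psi$ at $\sigma_\pm(s)$, with $0<s\le1/2$. The kernel on the same side is $C^r$ by (5). So is the kernel on every side not containing $P$. For $1\le k\le r$, the remaining side contributes at most

$$C\int_0^1t^\beta(s+t)^{-k-1}dt\le Cs^{\beta-k}$$

to the $k$-th derivative. ∎

The next result continues $\psi$ around each vertex to a spiral region $|\arg s|<c\log(1/|s|)$. Kaiser [9] continues solutions of the Dirichlet problem on the Riemann surface of the logarithm by repeated reflection. We adapt that idea to the density, using the jump relation in place of reflection.

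**Proposition 10.** Let all $\sigma_j$ be analytic on $[0,1]$. For all $\kappa,\beta$ there are $\kappa',\beta',C$ such that $\|\psi\|_{\kappa',\beta'}\le C\|g\|_{\kappa,\beta}$.

*Proof.* Let $\|g\|_{\kappa,\beta}\le1$, so that $\|\psi\|\le C$. All constants below are independent of $g$.

By (5), the kernel on a single side is analytic on the closed square. Hence $\psi=g-K\psi$ extends holomorphically, with a uniform bound, to a fixed neighbourhood of any compact part of an open side. Lemma 9 gives Hölder continuity at the vertices, with some exponent $\beta'$.

Near a vertex use the variable $w=\log s$. The maps $\tau=w-\log(1-e^w)$ and $w=\tau-\log(1+e^\tau)$ differ from the identity by $o(1)$, uniformly as the real part tends to $-\infty$. So $g_\pm(e^w)$ is bounded and holomorphic in a truncated sector

$$\{\operatorname{Re}w<-a,\ |\operatorname{Im}w|<c\,|\operatorname{Re}w|\}.$$

For the same reason, it suffices to show that $\Psi_\pm(w)=\psi_\pm(e^w)$ is bounded and holomorphic in some such sector.

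*Step 1: a functional equation.* Choose $b\in(0,1/2)$ such that $\sigma_\pm$ are univalent in $|s|<2b$. Near $0$ define $z_\pm=\sigma_\mp^{-1}\circ\sigma_\pm$. The function

$$\frac{\sigma_\mp'(t)}{\sigma_\mp(t)-\sigma_\mp(z)}-\frac1{t-z}$$

is holomorphic for $|t|,|z|<2b$. The contributions to $K\psi(\sigma_\pm(s))$ from the same side, and from the part of $\Gamma$ away from $P$, are analytic at $s=0$. So for small $s>0$, equation (1) reads

$$\psi_\pm(s)=g_\pm(s)+h_\pm(s)\pm\frac1\pi\int_0^b\operatorname{Im}\frac1{t-z_\pm(s)}\,\psi_\mp(t)\,dt,$$

where $h_\pm$ are holomorphic and bounded in a fixed disc about $0$.

Put $G_\pm(w)=(g_\pm+h_\pm)(e^w)$ and

$$\Phi_\pm(w)=\frac1{2\pi i}\int_0^b\frac{\psi_\pm(t)}{t+e^w}\,dt\qquad(|\operatorname{Im}w|<\pi),$$

$$\eta_\pm(w)=w+\operatorname{Log}\big(-e^{-w}z_\pm(e^w)\big),\qquad \eta_\pm^*(w)=\overline{\eta_\pm(\bar w)} .$$

For large negative real $w$ we obtain

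$$\Psi_\pm=G_\pm\pm\big(\Phi_\mp\circ\eta_\pm-\Phi_\mp\circ\eta_\pm^*\big). \tag{10}$$

As $\operatorname{Re}w\to-\infty$, the difference $\eta_\pm(w)-w$ tends uniformly to $\log\rho_\pm\pm i(\pi-\phi)$.

Write $H(a,d)=\{\operatorname{Re}w<-a,\ |\operatorname{Im}w|<d\}$. Choose $\delta>0$ with $|\pi-\phi|\le\pi-5\delta$. Then choose $A\ge2$ so large that $e^{-A}<b$ and the following hold.

* For $\operatorname{Re}w<-A$, each of the four maps $\eta=\eta_\pm,\eta_\pm^*$ is holomorphic, with $|\operatorname{Re}(\eta(w)-w)|\le A$ and $|\operatorname{Im}(\eta(w)-w)|\le\pi-4\delta$.
* The functions $G_\pm$ are holomorphic and bounded by a constant $C_G$ on $\bigcup_{k\ge1}H(kA,3k\delta)$.

*Step 2: the first continuation.* On $H(0,\pi-\delta)$ we have $|t+e^w|\ge c(t+|e^w|)$. Hence $|\Phi_\pm|\le C(1+|\operatorname{Re}w|)$ there. By (10), $\Psi_\pm$ extends to $H(A,3\delta)$ with a bound of the same form. That is, $\psi_\pm(t)$ is holomorphic and $O(\log(1/|t|))$ for $|t|<e^{-A}$, $|\arg t|<3\delta$.

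Let $r=e^{-A}/2$. In the integral for $\Phi_\pm$, replace $[0,r]$ by the segment $[0,re^{2i\delta}]$ followed by the circular arc back to $r$. By Cauchy's theorem this does not change $\Phi_\pm(w)$ when $|\operatorname{Im}w|<\delta$.

If $\operatorname{Re}w<-2A$ and $-\delta<\operatorname{Im}w<\pi+\delta$, the point $-e^w$ is at distance at least $c|e^w|$ from the new contour. The conjugate contour handles negative imaginary parts. So $\Phi_\pm$ extends to $H(2A,\pi+\delta)$, with $|\Phi_\pm|\le C_2e^{-\operatorname{Re}w}$ and $C_2\ge1$. The Plemelj formula gives

$$\Phi_\pm(w-i\pi)-\Phi_\pm(w+i\pi)=\Psi_\pm(w)\qquad(w<-2A). \tag{11}$$

*Step 3: induction.* Let $k\ge2$. Suppose that both $\Phi_\pm$ are holomorphic on $H(kA,\pi+(k-1)\delta)$ and bounded there by $C_ke^{-\operatorname{Re}w}$, with $C_k\ge1$. The maps $\eta$ send $H((k+1)A,k\delta)$ into this set. So (10) extends $\Psi_\pm$ to $H((k+1)A,k\delta)$, with

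$$|\Psi_\pm|\le(C_G+2e^A)\,C_k\,e^{-\operatorname{Re}w}. \tag{12}$$

The function $\Phi_\pm(w-2\pi i)-\Psi_\pm(w-i\pi)$ is now holomorphic for

$$\operatorname{Re}w<-(k+1)A,\qquad \pi-\delta<\operatorname{Im}w<\pi+k\delta .$$

By (11) it agrees with $\Phi_\pm$ on the line $\operatorname{Im}w=\pi$, so it continues $\Phi_\pm$. Likewise, $\Phi_\pm(w+2\pi i)+\Psi_\pm(w+i\pi)$ continues $\Phi_\pm$ downwards. The hypothesis therefore holds for $k+1$, with

$$C_{k+1}=(1+C_G+2e^A)\,C_k .$$

*Step 4: boundedness.* Let

$$Z=\{\operatorname{Re}w\le-4A,\ |\operatorname{Im}w|\le\delta|\operatorname{Re}w|/(3A)\}.$$

For $w\in Z$ choose $k\ge2$ with $(k+1)A<|\operatorname{Re}w|\le(k+2)A$. Then $w\in H((k+1)A,k\delta)$. By (12), $\Psi_\pm$ is holomorphic near $Z$ and $|\Psi_\pm(w)|\le Ce^{C|w|}$ on $Z$.

On the upper half of $Z$ consider

$$\big(\Psi_\pm(w)-\psi(P)\big)\,e^{-\beta'w+iBw}.$$

It is bounded on the real edge by Lemma 9. It is bounded on the slanted edge if $B$ is large, and on the vertical edge by compactness. It has exponential type, and the region lies in a sector of opening less than $\pi$. By the Phragmén–Lindelöf principle it is bounded throughout.

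Using $\Psi_\pm(\bar w)=\overline{\Psi_\pm(w)}$, we obtain

$$|\Psi_\pm(w)-\psi(P)|\le Ce^{-\beta'|\operatorname{Re}w|+B|\operatorname{Im}w|}\qquad(w\in Z).$$

Thus $\Psi_\pm$ is bounded on the part of $Z$ where $|\operatorname{Im}w|\le(\beta'/B)|\operatorname{Re}w|$. ∎

## 6. Proof of Theorem 2

We estimate the right side of (9). In both parts $\psi$ is Hölder at the vertices, so

$$\|\psi-R\psi\|\le Ce^{-cT}=Ce^{-cm/\log m}.$$

Let $F=\psi\circ\sigma_j\circ\varsigma$. Then $\psi\circ\gamma_j(y)=F(\sinh Ly)$.

(a) We have $\partial_\tau=s(1-s)\partial_s$ and $s(1-s)\le e^{-|\tau|}$. So $\psi\in\mathcal H^r$ implies $|F^{(k)}(\tau)|\le Ce^{-\beta|\tau|}$ for $1\le k\le r$. Hence

$$\Big|\frac{d^r}{dx^r}F(\sinh x)\Big|\le C(\cosh x)^re^{-\beta|\sinh x|}\le C .$$

Jackson's theorem gives $E_m(\psi\circ\gamma_j)\le C(L/m)^r$. The sufficient condition in (a) is Lemma 9.

(b) By Proposition 10, $F$ is holomorphic on $\Omega_{\kappa'}$ and bounded there by $C\|g\|_{\kappa,\beta}$. Put $d=\arctan\kappa'$. For $x=x_1+ix_2$ with $|x_2|<d$,

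$$|\operatorname{Im}\sinh x|\le(1+|\sinh x_1|)\,|\sin x_2|<\kappa'(1+|\operatorname{Re}\sinh x|).$$

So $F(\sinh Ly)$ is bounded and holomorphic for $|\operatorname{Im}y|<d/L$. By (3),

$$E_m(\psi\circ\gamma_j)\le CL\,(1+d/L)^{-m}\|g\|_{\kappa,\beta}\le Ce^{-cm/\log m}\|g\|_{\kappa,\beta}.$$

Theorem 1 and $N=n(m+2)$ complete both parts. ∎

## 7. Proof of Theorem 3

Fix a node $P$ and a side $\Gamma_j$. With $\sigma_j^*(t)=\overline{\sigma_j(\bar t)}$, the kernel continues to complex $t$ as

$$k_j(P,t)=\frac1{2\pi i}\Big(\frac{\sigma_j'(t)}{\sigma_j(t)-P}-\frac{(\sigma_j^*)'(t)}{\sigma_j^*(t)-\bar P}\Big).$$

If $P\in\Gamma_j$, then by (5) the kernel is holomorphic and uniformly bounded in a fixed neighbourhood of $[0,1]$. If $P\notin\Gamma_j$, then for $t_0\in[0,1]$

$$|\sigma_j(t_0)-P|\ge c\max\{t_0(1-t_0),\,s_m\}, \tag{13}$$

because $\Gamma$ has no cusps and $P$ is a node.

**Cores.** Let $y_*\in[-1,1]$ and $t_0=\nu(Ly_*)$. Let $|y-y_*|\le\varepsilon/m$, where $\varepsilon>0$ is small and fixed. Since $LT\le Cm$, we have $|\sinh Ly-\sinh Ly_*|\le C\varepsilon$. Also $|\varsigma'(\tau)|\le C\varsigma'(\tau_0)$ for real $\tau_0$ and $|\tau-\tau_0|\le1$. Therefore

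$$|\nu(Ly)-t_0|\le C\varepsilon\,t_0(1-t_0),\qquad |L\nu'(Ly)|\le Cm\,t_0(1-t_0).$$

For small $\varepsilon$, it follows from (5) or (13) that

$$F(y)=k_j(P,\nu(Ly))\,L\nu'(Ly)$$

is holomorphic and $O(m)$ within distance $\varepsilon/m$ of $[-1,1]$. By (3), $E_{m^2-m}(F)\le Ce^{-cm}$.

The Clenshaw–Curtis rule has positive weights and is exact in degree $m^2$. For $\deg q\le m$ it therefore integrates $Fq$ with error at most $4E_{m^2-m}(F)\|q\|_\infty$. If $q$ interpolates a nodal vector of norm one, then $\|q\|_\infty\le C\log m$, and the error is $O(e^{-cm})$.

**End pieces.** Rescale an end piece to $[-1,1]$. By (5) or (13), the kernel times the Jacobian is bounded and holomorphic in a fixed neighbourhood of $[-1,1]$. The same argument applies.

Thus $\|\widetilde A_m-A_m\|_\infty\le Ce^{-cm}$. By Theorem 1, $\widetilde A_m^{-1}$ is uniformly bounded for large $m$, and $\|\widetilde\psi_m-\Pi\psi_m\|\le Ce^{-cm}\|g\|$. The error bounds follow from (8), Section 6 and the maximum principle.

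**Cost.** For each row and core, one fast cosine transform gives the discrete integrals of $F$ against all Chebyshev polynomials of degree at most $m$. This takes $O(m^2\log m)$ operations. The Chebyshev coefficients of the $\ell_k$ are computed once in $O(m^3)$ operations. They convert these integrals to matrix entries in $O(m^2)$ operations. The end pieces cost $O(m^2)$ per row. There are $O(m)$ rows, and Gaussian elimination costs $O(m^3)$. ∎

## 8. Lower bounds

**Proof of Theorem 4.** The statement is in the spirit of Sugihara's optimality theorem for double exponential quadrature [19].

In this proof let $L=\operatorname{arsinh}(N/\log N)$. Let $V$ be the $(2N+1)$-dimensional space of functions that vanish off $\Gamma_1$ and satisfy

$$g(\sigma_1(\nu(x)))=e^{-\beta\cosh x}q(x),$$

where $q$ is a real trigonometric polynomial of degree at most $N$ and period $2L$.

The principal branch of $\operatorname{arsinh}$ maps $\Omega_\kappa$ into the strip $|\operatorname{Im}x|<\pi/2$. There $\operatorname{Re}\cosh x\ge0$ and $|q|\le e^{\pi^2N/(2L)}\max_{\mathbb R}|q|$. On the real line $\cosh x\ge|\sinh x|$. The maximum of $|q|$ on $\mathbb R$ is attained in $[-L,L]$. Hence

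$$\|g\|_{\kappa,\beta}\le e^{\pi^2N/(2L)}\max_{\mathbb R}|q|\le\varepsilon_N^{-1}\|g\|\qquad(g\in V),$$

where

$$\varepsilon_N=\exp\Big(-\frac{\pi^2N}{2L}-\beta\cosh L\Big)\ge e^{-CN/\log N}.$$

So every $g\in V$ with $\|g\|=\varepsilon_N$ is admissible, and its density satisfies $\|\psi\|\ge\varepsilon_N/\|I+K\|$.

For (a), choose such a $g$ that is annihilated by the $N$ functionals which the algorithm uses on the zero datum. The algorithm returns the same output for $g$ and $-g$. One of the two errors is at least $\|\psi\|$.

For (b), note that $\dim(I+K)^{-1}V>\dim X$. By the Krein–Krasnosel'skii–Milman theorem [16, Chapter II], the space $(I+K)^{-1}V$ contains some $\psi\ne0$ with $\operatorname{dist}(\psi,X)=\|\psi\|$. Scale it so that $\|g\|=\varepsilon_N$. ∎

**Why the weights must change.** Suppose that $\sigma_1$ is affine and $g\circ\sigma_1$ is a polynomial. Suppose also that the density has a corner singularity:

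$$\psi(\sigma_1(s))=\psi(\sigma_1(0))+as^\alpha+O(s^{\alpha'}),\qquad a\ne0,\quad 0<\alpha<1,\quad \alpha'>\alpha .$$

A classical Nyström interpolant is $g$ plus a linear combination of $N$ functions $k_j(\cdot,t)$. On the open side $\Gamma_1$ it is a rational function of $s$ of degree $d\le2N+C$, whatever the nodes and weights.

By Stahl's theorem [18], the error of best rational approximation of degree $d$ to $s^\alpha$ on $[0,1]$ is at least $ce^{-2\pi\sqrt{\alpha d}}$. Rescaling to $[0,\varepsilon]$ shows that the uniform error of the interpolant is at least

$$c\,\varepsilon^\alpha e^{-2\pi\sqrt{\alpha d}}-C\varepsilon^{\alpha'}.$$

With $\varepsilon=e^{-C'\sqrt N}$ and $C'$ large, this is at least $e^{-C''\sqrt N}$. So no choice of nodes and weights gives the rate of Theorem 2(b) for the classical Nyström interpolant.
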